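\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title[Circle actions on products of projective spaces]
{Hamiltonian circle actions on products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamiltonian circle actions on a product of two projective spaces
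carrying a product of Fubini--Study forms. We show that
$\CP^2\times\CP^{256}$ has such an action whose Duistermaat--Heckman function
is not log-concave. The log-concavity conjecture of Ginzburg and Knutson thus
fails even on manifolds which are both toric and coadjoint orbits. We also show
that a smooth symplectic quotient of $\CP^2\times\CP^7$ by a semi-free circle
action can violate the hard Lefschetz theorem.

Both results are applications of a structure theorem, which realizes the
product form by connections having parallel summands of arbitrarily negative
second Chern class.
\end{abstract}
\maketitle

\section{Introduction}
Let a torus act effectively on a closed connected symplectic manifold with a
moment map. The push-forward of the Liouville measure has a piecewise polynomial
density, called the Duistermaat--Heckman function \cite{DH}. If the action
preserves a compatible complex structure, then Hodge theory imposes two strong
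restrictions. The Duistermaat--Heckman function is log-concave, by the work of
Okounkov \cite{Ok} and Graham \cite{Graham}. Moreover, the smooth symplectic
quotients are K\"ahler and hence satisfy the hard Lefschetz theorem.

Ginzburg and Knutson conjectured that log-concavity holds for all Hamiltonian
actions (see \cite{Lin2} for the history). Karshon \cite{Karshon} gave a
counterexample on a sphere bundle over the four-torus. Lin \cite{Lin2} extended
it to sphere bundles over all symplectic four-manifolds with $b^+>1$. These
examples use a line bundle whose first Chern class has positive square and is
orthogonal to the symplectic class. In the absence of such classes, the known
results are positive. The conjecture holds in complexity one \cite{CK}, in
complexity two if the regular quotients have $b^+=1$ \cite{Lin2}, and for
semi-free circle actions with isolated fixed points \cite{Cho1}. This leaves
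open whether it holds for all Hamiltonian actions on the classical examples,
such as the coadjoint orbits and the toric manifolds.

The situation for the hard Lefschetz property is similar. Lin \cite{Lin1} and
Chiang--Xia \cite{CX} showed that it need not pass from a symplectic manifold
to a quotient. Cho \cite{Cho2} found a non-K\"ahler symplectic form without this
property on a manifold which also has a K\"ahler form. We know of no earlier
example in which a smooth quotient of a K\"ahler form fails the property.

In this paper, we answer both questions in the negative. For positive integers
$s$ and $N$, let
\[
X_{s,N}=\left(\CP^2\times\CP^N,\ s\,\omega_{FS}\oplus\omega_{FS}\right),
\]
where each Fubini--Study form has area one on a line. This is a toric K\"ahler
manifold and a coadjoint orbit of $SU(3)\times SU(N+1)$.

We show in Theorem~\ref{thm:DH} that for all large $s$, the manifold $X_{s,256}$
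has a Hamiltonian circle action whose Duistermaat--Heckman function is strictly
log-convex on an interval. The number of factors is optimal, since no such
action exists on one projective space ({\sl cf.} Proposition~\ref{prop:one}).
In Theorem~\ref{thm:HL}, we show that for all large $s$, the manifold $X_{s,7}$
has a semi-free Hamiltonian circle action with a smooth quotient $(Y,\omega_Y)$
of real dimension $16$ for which
\[
[\omega_Y]^6:H^2(Y,\R)\to H^{14}(Y,\R)
\]
is not injective.

These results are deduced from Theorem~\ref{thm:Str}, whose proof has two
ingredients. The first is a substitute on $\CP^2$ for the missing line bundle.
It is a rank two bundle which is trivial outside a ball. On four small cubes,
its curvature is modeled on the two-form which McDuff \cite{McDuff} and Karshon
\cite{Karshon} use on the four-torus. The two eigenlines of the curvature are
exchanged on the way from one cube to the next, and so the contributions of the
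cubes to the second Chern class add up instead of canceling. The second
ingredient is a deformation of connections. It shows that after adding a
summand of rank six, the resulting symplectic form on the projective bundle
becomes the standard product form.

\section{Recollection of fat bundles}\label{section:Fat}
We collect here what we need about symplectic forms on projective bundles.
The construction goes back to Sternberg and Weinstein. We refer to
\cite{Weinstein}, \cite{GLS} and \cite[Chapter~6]{MS}.
\\
\\
\noindent
{\bf Notations.} We write $B=\CP^2$, and $\omega$ for its Fubini--Study form.
We set $h=[\omega]$ and identify $H^2(B,\R)$ and $H^4(B,\R)$ with $\R$ using
$h$ and $h^2$. Inequalities between four-forms refer to the orientation of
$\omega^2$. The circle is $\R/\Z$.

A {\sl bundle} will mean a smooth complex vector bundle with a Hermitian metric
and a unitary connection. Sums, tensor products and pull-backs carry the induced
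connections. We let $\sO(a)$ be the line bundle of degree $a$ on $B$ with its
homogeneous connection, and we set $E(a)=E\otimes\sO(a)$. The direct sum of $r$
copies of $E$ is $E^r$. A {\sl path} of bundles is a piecewise smooth family of
unitary connections on a fixed Hermitian vector bundle. Its end points are
considered up to isomorphism. A smooth family in which the metric also varies
gives a path, after identifying the metrics by a smooth family of automorphisms.

\subsection{The numerical range of the curvature}
For a bundle $E$, let $R_E=\frac{i}{2\pi}\nabla^2$. Thus $R_{\sO(a)}=a\omega$,
and $\tr\,\exp(R_E)$ represents the Chern character. A unit vector $v\in E_p$
gives a real two-form $R_E(v)=\langle R_Ev,v\rangle$ on $T_pB$. Let $W_p(E)$ be
the convex hull of all these forms. We have
\begin{equation}\label{eqn:W}
\begin{array}{l}
W_p(E\oplus F)={\rm conv}\left(W_p(E)\cup W_p(F)\right),\\[2pt]
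W_p(E\otimes F)\subset W_p(E)+W_p(F).
\end{array}
\end{equation}
For the second assertion, write a unit vector as $v=\sum v_i\otimes f_i$ with
the $f_i$ orthonormal. Then
$\langle (R_E\otimes 1)v,v\rangle=\sum\langle R_Ev_i,v_i\rangle$ lies in
$W_p(E)$, and the same argument applies to $1\otimes R_F$.

\begin{defn}
We call $E$ {\sl fat} if $\eta^2>0$ for all $p\in B$ and all $\eta\in W_p(E)$.
\end{defn}

This is slightly stronger than what is needed to obtain a symplectic form.
Every direct summand of a fat bundle is fat.

Let $\P(E)$ be the space of lines in $E^*$, which we identify with the lines in
$E$ by the metric. Let $\Omega_E$ be the Chern form of the dual of the
tautological line bundle. At the point defined by a unit vector $v$, the
horizontal and vertical spaces are $\Omega_E$-orthogonal. The restriction of
$\Omega_E$ to the first is $R_E(v)$, and its restriction to the second is the
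Fubini--Study form.

\begin{lem}\label{lem:Moser}
If $E$ is fat, then $\Omega_E$ is symplectic. If $E$ is joined to
$\sO(s)^{N+1}$ by a path of fat bundles, then $(\P(E),\Omega_E)$ is
symplectomorphic to $X_{s,N}$.
\end{lem}
\begin{proof}
The first assertion follows from the above description, which also identifies
$\P(\sO(s)^{N+1})$ with $X_{s,N}$. A path of fat bundles gives a path of
symplectic forms on a fixed closed manifold, all representing the first Chern
class of one line bundle. We apply Moser's theorem \cite[Section~3.2]{MS}.
\end{proof}

\subsection{Torus actions and their quotients}
For a bundle $E$ of rank $r$, we define the real numbers
\[
\mu(E)=\frac{c_1(E)}{r},\qquad
\kappa(E)=\frac{1}{r(r+1)}\left(\ch_2(E)-\frac{c_1(E)^2}{2r}\right).
\]
Notice that $\kappa(E)$ does not change if we tensor $E$ with a line bundle.

Let $E=E_0\oplus\cdots\oplus E_l$ be fat. We write $r_j,\mu_j,\kappa_j$ for the
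rank and the above invariants of $E_j$, and we set
\[
Y=\P(E_0)\times_B\cdots\times_B\P(E_l),\qquad
\zeta_j=[\Omega_{E_j}]-\mu_jh\in H^2(Y,\R).
\]
Let $\rho_j:\P(E)\to[0,1]$ be the function $|v_j|^2/|v|^2$, where $v_j$ is the
component of $v$ in $E_j$.

\begin{lem}\label{lem:Red}
The map $(\rho_1,\dots,\rho_l)$ is a moment map for an action of $(\R/\Z)^l$ on
$\P(E)$ by scalars on the summands. \\
$(i)$ At a value with all $\rho_j>0$ $(0\le j\le l)$, the action on the level
set is free and the quotient is $\left(Y,\sum_j\rho_j\Omega_{E_j}\right)$. \\
$(ii)$ For all real numbers $b,u_0,\dots,u_l$, one has
\begin{equation}\label{eqn:Vol}
\int_Y\exp\Big(bh+\sum_ju_j\zeta_j\Big)=
\Big(\frac{b^2}{2}+\sum_j\kappa_ju_j^2\Big)\prod_j\frac{u_j^{r_j-1}}{(r_j-1)!}.
\end{equation}
$(iii)$ The Duistermaat--Heckman function of the torus action is given on the
open simplex by \eqref{eqn:Vol}, with $u_j=\rho_j$ and $b=\sum_j\rho_j\mu_j$.
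\end{lem}
\begin{proof}
The generating vector fields are vertical and the $\rho_j$ are constant along
horizontal curves. So the first assertion reduces to the linear action on a
fiber, and so does the description of the quotient manifold. The horizontal and
vertical spaces of $Y$ are orthogonal both for the reduced form and for
$\sum\rho_j\Omega_{E_j}$. The two forms agree vertically by the linear case.
They agree horizontally because
$R_E(\sum\sqrt{\rho_j}\,v_j)=\sum\rho_jR_{E_j}(v_j)$ for unit vectors
$v_j\in E_j$. This proves $(i)$.

If $F$ has rank $r$, then the integrals of
$\Omega_F^{r-1},\Omega_F^{r},\Omega_F^{r+1}$ along the fibers of $\P(F)$
represent the Segre classes $1$, $c_1(F)$ and $c_1(F)^2-c_2(F)$. The fiber
integral of $\exp(u[\Omega_F])$ is therefore
\[
\frac{u^{r-1}}{(r-1)!}\left(1+\frac{uc_1}{r}+\frac{u^2(c_1^2-c_2)}{r(r+1)}\right)
=\frac{u^{r-1}}{(r-1)!}\,e^{u\mu(F)h}\left(1+\kappa(F)u^2h^2\right).
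\]
Taking the product over the $E_j$, we get $(ii)$. The last assertion holds since
the Duistermaat--Heckman function at a free level is the symplectic volume of
the quotient \cite{DH}.
\end{proof}

\section{A family of rank two bundles}\label{section:V}
Let $U\subset B$ be the open unit ball in a standard affine chart $\C^2$.
We construct bundles which are flat outside $U$ and have arbitrarily large
$\ch_2$, but which become fat after one fixed twist.

\begin{prop}\label{prop:V}
There is an integer $s_0\ge 1$ such that for every integer $k\ge 1$, there is a
rank two bundle $V_k$ on $B$ with the following properties. \\
$(i)$ The curvature of $V_k$ is traceless and vanishes outside $U$. \\
$(ii)$ $\ch_2(V_k)=8k$. \\
$(iii)$ $(a\omega+\psi)^2\ge\frac12a^2\omega^2$ for all $p\in B$,
$\psi\in W_p(V_k)$ and real $a\ge s_0$.
\end{prop}
\begin{proof}
By Darboux's theorem, $U$ contains a product of two open discs $\D\times\D$ on
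which $\omega=\omega_1+\omega_2$ is the sum of area forms of the factors.
Choose two round circles in $\D$ which cross transversally at two points. Let
$x,y:\D\to\R$ be large multiples of their quadratic equations. Then
$\{|x|\le 3\}$ and $\{|y|\le 3\}$ are compact annuli in $\D$. Their intersection
has two components, and $(x,y)$ maps each of them diffeomorphically onto
$[-3,3]^2$.

Let $x_i,y_i$ be the pull-backs of $x,y$ from the $i$-th factor. For
$0<c\le 3$, we set
\[
N_x(c)=\{|x_1|,|x_2|<c\},\qquad N_y(c)=\{|y_1|,|y_2|<c\},
\]
and we abbreviate $N_x=N_x(2)$ and $N_y=N_y(2)$. The set $N_x(3)\cap N_y(3)$
consists of four open cubes with disjoint closures, on each of which
$(x_1,y_1,x_2,y_2)$ is a coordinate system. On these cubes, let $\epsilon=\pm1$
be the sign of $dx_1\wedge dy_1\wedge dx_2\wedge dy_2$. It is locally constant.

Let $\phi\ge 0$ be a two-form on $\R^2$ of integral one, with compact support in
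$(-1,1)^2$. Consider the maps $f_x=(x_1,x_2)$ on $N_x$ and $f_y=(y_2,y_1)$ on
$N_y$. We extend $\alpha=f_x^*\phi$ and $\beta=f_y^*\phi$ by zero to $B$. Since
$\omega_i\wedge dx_i=\omega_i\wedge dy_i=0$ and
\[
dx_1\wedge dx_2\wedge dy_2\wedge dy_1=dx_1\wedge dy_1\wedge dx_2\wedge dy_2,
\]
we have
\begin{equation}\label{eqn:ab}
\begin{array}{c}
\omega\wedge\alpha=\omega\wedge\beta=\alpha^2=\beta^2=0,\\[4pt]
\epsilon\,\alpha\wedge\beta\ge 0,\qquad \int_B\epsilon\,\alpha\wedge\beta=4.
\end{array}
\end{equation}

We first construct a connection which does not depend on $k$. Let
$\vartheta:B\to\R$ be a smooth function equal to $0$ on the cubes with
$\epsilon=1$ and to $\pi/2$ on the cubes with $\epsilon=-1$. Let
$g:B\to SO(2)\subset SU(2)$ be the rotation by $\vartheta$. On the trivial rank
two bundle, take the connection $d$ over $N_x(3)$ and the connection
$g\circ d\circ g^{-1}$ over $N_y(3)$. They agree on the overlap, where $g$ is
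locally constant. We multiply the resulting connection form by a function which
equals one on $N_x\cup N_y$ and has compact support in $N_x(3)\cup N_y(3)$.
This gives an $SU(2)$-connection on $B\times\C^2$. Its curvature $R^0$ vanishes
on $N_x\cup N_y$ and outside $U$. The self-adjoint involutions
\[
\sigma_x={\rm diag}(1,-1)\ \ {\rm on}\ N_x,\qquad
\sigma_y=g\,{\rm diag}(1,-1)\,g^{-1}\ \ {\rm on}\ N_y
\]
are parallel and satisfy $\sigma_y=\epsilon\sigma_x$ on $N_x\cap N_y$.

For an integer $j$, let $M_j$ be a line bundle on $\R^2$ with $R_{M_j}=j\phi$.
Since the total curvature is an integer, $M_j$ has a parallel unit section
outside $[-1,1]^2$. Let $L^{\pm}$ be the eigenbundles of $\sigma_x$. Over $N_x$,
we replace $L^+\oplus L^-$ by
\[
\left(L^+\otimes f_x^*M_k\right)\oplus\left(L^-\otimes f_x^*M_k^{-1}\right).
\]
The parallel section identifies the new bundle with the old one outside the
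compact set $f_x^{-1}([-1,1]^2)$, so we get a bundle on $B$. It still has a
parallel self-adjoint involution $\sigma_y$ over $N_y$, given by the old one
outside this compact set and by $\epsilon\sigma_x$ on $N_x\cap N_y$. We can thus
repeat the operation over $N_y$, tensoring the eigenbundles of $\sigma_y$ with
$f_y^*M_1^{\pm1}$. Let $V_k$ be the result. Its curvature is
\[
R_{V_k}=R^0+k\,\alpha\otimes\sigma_x+\beta\otimes\sigma_y,
\]
which proves $(i)$. Since $R^0$ is the curvature of a topologically trivial
bundle and vanishes on $N_x\cup N_y$, we get from \eqref{eqn:ab} that
\[
\ch_2(V_k)=\frac12\int_B\tr\left(R_{V_k}^2\right)
=k\int_B\tr(\sigma_x\sigma_y)\,\alpha\wedge\beta=8k.
\]

It remains to prove $(iii)$. Let $\psi\in W_p(V_k)$. If $p\in N_x\cap N_y$, then
$\psi=t(k\alpha+\epsilon\beta)$ for some real $t$, and \eqref{eqn:ab} gives
\[
(a\omega+\psi)^2=a^2\omega^2+2kt^2\epsilon\,\alpha\wedge\beta\ge a^2\omega^2.
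\]
If $p$ lies in exactly one of $N_x$ and $N_y$, then $\psi$ is a multiple of
$\alpha$ or of $\beta$, so that $(a\omega+\psi)^2=a^2\omega^2$. At all other
points, the curvature is $R^0$. There $\psi$ is bounded independently of $k$,
and the inequality holds once $s_0$ is large enough.
\end{proof}

\section{The structure theorem}\label{section:Str}
We fix $s_0$ as in Proposition~\ref{prop:V}. Our next goal is to reach a twist
of $V_k$ of small degree, starting from a very positive twist of a trivial
bundle. We first lower the degree of some summands of a sum of line bundles
while keeping the curvature positive.

Recall that a Hermitian holomorphic bundle $F$ is {\sl Griffiths positive} if,
for its Chern connection, every $R_F(v)$ is a positive $(1,1)$-form. This is an
open condition. It is inherited by direct sums, and by holomorphic quotients
with the quotient metric \cite{Griffiths}.

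\begin{lem}\label{lem:Grif}
Let $r\ge 1$ and $D\ge 2$ be integers. There is a rank two bundle $Q$ and a path
of Griffiths positive bundles from $\sO(D)^{r+2}$ to $\sO(1)^r\oplus Q$.
\end{lem}
\begin{proof}
Let $z_0,z_1,z_2$ be the homogeneous coordinates. Following Schwarzenberger
\cite{Schw}, we multiply polynomials of degree less than $r$ in a variable $T$
by $z_0^{D-1}+z_1^{D-1}T+z_2^{D-1}T^2$. This is injective at every point of $B$
and gives an exact sequence of holomorphic vector bundles
\[
0\to S=\sO(1)^r\to F=\sO(D)^{r+2}\to Q\to 0.
\]
We give $S$ and $F$ their standard metrics and $Q$ the quotient metric. All
three are Griffiths positive.

In a smooth splitting $F\cong S\oplus Q$, the holomorphic structure of $F$ is
$(\bar\partial_S\oplus\bar\partial_Q)+\gamma$, where $\gamma$ is a $(0,1)$-form
with values in ${\rm Hom}(Q,S)$. Replacing $\gamma$ by $t\gamma$ gives
holomorphic structures which are isomorphic to $F$ for $t>0$. With the direct
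sum metric, they are Griffiths positive for $0\le t\le t_0$, if $t_0>0$ is
small. This joins $S\oplus Q$ to $F$ with some Griffiths positive metric $g_1$.

Let $g_0$ be the standard metric of $F$, and define $g_t$ by the formula
$g_t^*=(1-t)g_0^*+tg_1^*$ for the dual metrics. For $0<t<1$, the metric $g_t^*$
is induced by the diagonal embedding of $F^*$ into
$(F^*,(1-t)g_0^*)\oplus(F^*,tg_1^*)$. So $(F,g_t)$ is a quotient of a Griffiths
positive bundle, and is itself Griffiths positive. This completes the path.
\end{proof}

The curvature along this path could interact badly with that of $V_k$. We
prevent this by pushing it out of $U$. Let $\chi:[0,\infty)\to[0,1]$ be smooth
and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The
formula $\Phi(z)=\chi(|z|)z$ on $\C^2$ extends to a smooth map $\Phi:B\to B$.
It is homotopic to the identity and constant on $U$. For $p\in B$, let $\sC_p$
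be the convex set of all forms
\[
a\omega+(d\Phi_p)^*\theta,
\]
where $a\ge s_0$ and $\theta$ is a semi-positive real $(1,1)$-form at $\Phi(p)$.

\begin{lem}\label{lem:Cone}
Every $\eta\in\sC_p$ satisfies $\eta^2>0$.
\end{lem}
\begin{proof}
This is clear where $\Phi$ is locally constant or locally the identity. So let
$p=z\in\C^2\setminus\{0\}$. The complex lines $\C z$ and $z^{\perp}$ are
$\omega$-orthogonal. The map $d\Phi_z$ preserves each of them and has
non-negative determinant on each. Hence $\theta'=(d\Phi_z)^*\theta$ is
non-negative on both lines, which gives $\omega\wedge\theta'\ge 0$. We also
have $\theta'^2=(d\Phi_z)^*(\theta^2)\ge 0$. Thus
$(a\omega+\theta')^2\ge a^2\omega^2$.
\end{proof}

\begin{lem}\label{lem:Lower}
Let $r\ge 1$ and $s>d>s_0$ be integers. There is a path of bundles $F_t$ from
$\sO(s)^{r+2}$ to $L^r\oplus Q'$, where $L$ is a line bundle of degree $d$ and
$Q'$ has rank two, such that $W_p(F_t)\subset\sC_p$ for all $p$ and $t$.
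\end{lem}
\begin{proof}
Set $D=s-d+1$. The line bundles $\sO(s)$ and $\sO(d-1)\otimes\Phi^*\sO(D)$ have
the same degree, and the curvature of each lies in $\sC_p$. We identify their
underlying Hermitian line bundles and join the connections by a segment. Since
$\sC_p$ is convex, the sum of $r+2$ copies of this segment is a path of the
required kind ending at $\sO(d-1)\otimes\Phi^*(\sO(D)^{r+2})$. We continue with
the path of Lemma~\ref{lem:Grif}, pulled back by $\Phi$ and tensored with
$\sO(d-1)$. It ends at $L^r\oplus Q'$ with $L=\sO(d-1)\otimes\Phi^*\sO(1)$.
\end{proof}

\begin{thm}\label{thm:Str}
Let $k,n\ge 1$, $m\ge 0$ and $d,d_1,\dots,d_m>s_0$ be integers, and set
$N=2n+3m+5$. For every sufficiently large integer $s$, there is a fat bundle
\[
E=(V_k\otimes L)^n\oplus L_1\oplus\cdots\oplus L_m\oplus G
\]
with the following properties. \\
$(i)$ $L,L_1,\dots,L_m$ are line bundles of degrees $d,d_1,\dots,d_m$, and $G$
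has rank $2m+6$. \\
$(ii)$ $E$ is joined to $\sO(s)^{N+1}$ by a path of fat bundles. \\
In particular, $(\P(E),\Omega_E)$ is symplectomorphic to $X_{s,N}$.
\end{thm}
\begin{proof}
Write $V=V_k$. Let $V'$ be a rank two bundle which is flat outside $U$, with
$c_1(V')=0$ and $\ch_2(V')=-8k(n+2)$. One gets it by pulling back an
$SU(2)$-bundle under a degree one map $B\to S^4$ which is constant outside $U$.
The bundle
\[
E'=V^{n+2}\oplus\sO^{3m}\oplus V'
\]
has rank $N+1$ and vanishing Chern classes. Complex vector bundles on $\CP^2$
are determined topologically by their rank and Chern classes
\cite[Section~I.6.1]{OSS}, so $E'$ is topologically trivial. We join its
connection to a trivial one by a segment. The curvature is bounded along this
segment. Hence, as in Thurston's construction \cite[Chapter~6]{MS}, tensoring
with $\sO(s)$ gives a path of fat bundles for all large $s$. It joins
$\sO(s)^{N+1}$ to
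\[
E'(s)=\left(V\otimes\sO(s)^{n+2}\right)\oplus
\bigoplus_{i=1}^m\sO(s)^3\oplus V'(s).
\]

We now apply Lemma~\ref{lem:Lower} to $\sO(s)^{n+2}$ with the degree $d$, and to
the $i$-th copy of $\sO(s)^3$ with the degree $d_i$. We keep $V$ and $V'(s)$
fixed. The resulting path ends at a bundle $E$ as in $(i)$, with
\[
G=(V\otimes Q')\oplus Q'_1\oplus\cdots\oplus Q'_m\oplus V'(s).
\]
We have to show that every bundle $E_t$ on this path is fat.

Let $\eta\in W_p(E_t)$. We have $0\in W_p(V)$, since the curvature of $V$ is
traceless. By \eqref{eqn:W} and the convexity of $\sC_p$ and $W_p(V)$, we can
write
\[
\eta=(1-\tau)\gamma+\psi+\tau(s\omega+\psi')
\]
with $0\le\tau\le 1$, $\gamma\in\sC_p$, $\psi\in W_p(V)$ and $\psi'\in W_p(V')$.
If $p\notin U$, then $\psi=\psi'=0$. So $\eta\in\sC_p$, and
Lemma~\ref{lem:Cone} applies.

If $p\in U$, then $d\Phi_p=0$ and hence
\[
\eta=a\omega+\psi+\tau\psi',\qquad a\ge(1-\tau)s_0+\tau s\ge{\rm max}(s_0,\tau s).
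\]
There is a constant $C$, depending only on $V$ and $V'$, such that
\[
2|\omega\wedge\psi'|+2|\psi\wedge\psi'|+|\psi'^2|\le C\omega^2
\]
for all such $p$, $\psi$ and $\psi'$. Using Proposition~\ref{prop:V} $(iii)$
and the inequalities $a\ge 1\ge\tau$ and $\tau\le a/s$, we get
\[
\eta^2\ge\Big(\frac{a^2}{2}-C\tau a\Big)\omega^2
\ge a^2\Big(\frac12-\frac Cs\Big)\omega^2.
\]
This is positive for $s>2C$, which proves $(ii)$. The last assertion follows
from Lemma~\ref{lem:Moser}.
\end{proof}

\section{The Duistermaat--Heckman function}\label{section:DH}
Theorem~\ref{thm:Str} gives little control on the summand $G$. We shall let the
circle act on it with a large weight, so that only its rank matters for the
part of the moment image that we look at.

\begin{thm}\label{thm:DH}
For every sufficiently large integer $s$, there is an effective Hamiltonian
circle action on $X_{s,256}$ whose Duistermaat--Heckman function $f$ is positive
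and satisfies $(\log f)''>0$ on a non-empty open interval.
\end{thm}
\begin{proof}
We begin with a calculation. Set $\lambda=1023/257$, so that $3.9<\lambda<4$,
and let
\[
P_\varepsilon(t)=\Big(1+\varepsilon-\frac{31}{32}t\Big)^2+\frac{\lambda}{1024}t^2.
\]
The values of $1024P_0$ and of its first two derivatives at $t=1$ are
$1+\lambda$, $-2(31-\lambda)$ and $2(961+\lambda)$. Hence
\begin{equation}\label{eqn:Num}
(\log P_0)''(1)=\frac{2048\lambda-2(31-\lambda)^2}{(1+\lambda)^2}
>\frac{7987-1469}{25}>260.
\end{equation}
Let $d=s_0+1$. By \eqref{eqn:Num}, we can fix a positive multiple $\ell$ of four
so large that
\begin{equation}\label{eqn:Num1}
(\log P_{d/\ell})''(1)>255.
\end{equation}

We apply Theorem~\ref{thm:Str} with $k=\ell^2/8$, $n=124$, $m=1$ and
$d_1=d+\ell$, so that $N=256$. For large $s$, this identifies $X_{s,256}$ with
$\P(E_0\oplus E_1\oplus E_2)$, where
\[
E_0=L_1,\qquad E_1=(V_k\otimes L)^{124},\qquad E_2=G
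\]
have ranks $1$, $248$ and $8$. We have
\[
\mu_0=d+\ell,\quad \kappa_0=0,\quad \mu_1=d,\quad
\kappa_1=\frac{124\,\ell^2}{248\cdot 249}=\frac{\ell^2}{2\cdot 249}.
\]
By Lemma~\ref{lem:Red}, the Duistermaat--Heckman function of the two-torus is a
positive constant times $\rho_1^{247}\rho_2^{7}\,q(\rho_1,\rho_2)$, where $q$ is
a polynomial of degree at most two and
\[
q(\rho,0)=\Big(1+\frac d\ell-\rho\Big)^2+\frac{\rho^2}{249}.
\]

For an integer $w\ge 2$, the function $H=\rho_1+w\rho_2$ generates an effective
circle action. Let $f_w$ be its Duistermaat--Heckman function. The part of the
open simplex where $0<H<1$ is parameterized by
\[
(\rho_1,\rho_2)=\big(ty,\ t(1-y)/w\big),\qquad 0<t,y<1.
\]
Here $H=t$, and the Jacobian has absolute value $t/w$. For $0<t<1$, we thus have
$f_w(t)=C_w\,t^{255}\,Q_w(t)$ with a constant $C_w>0$ and
\[
Q_w(t)=\int_0^1q\big(ty,\ t(1-y)/w\big)\,d\nu(y),
\]
where $\nu$ is the probability measure proportional to $y^{247}(1-y)^7dy$.
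This beta distribution has mean $31/32$, second moment
$(248\cdot 249)/(256\cdot 257)$ and variance $31/(1024\cdot 257)$.

The polynomial $q$ does not depend on $w$. Therefore, as $w\to\infty$, the
coefficients of the polynomial $Q_w$ converge to those of
\[
\int_0^1q(ty,0)\,d\nu(y)=\Big(1+\frac d\ell-\frac{31}{32}t\Big)^2+
\Big(\frac{31}{1024\cdot 257}+\frac{248}{256\cdot 257}\Big)t^2,
\]
and this is $P_{d/\ell}(t)$. By \eqref{eqn:Num1}, we have $Q_w(1)>0$ and
$(\log Q_w)''(1)>255$ for large $w$. We conclude that
\[
(\log f_w)''(t)=(\log Q_w)''(t)-\frac{255}{t^2}
\]
is positive for all $t<1$ sufficiently close to one.
\end{proof}

The following standard consequence of localization shows that two factors are
needed in Theorem~\ref{thm:DH}.

\begin{prop}\label{prop:one}
Every effective Hamiltonian circle action on $(\CP^n,\omega_{FS})$ has a
log-concave Duistermaat--Heckman function.
\end{prop}
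\begin{proof}
Let $H$ be the moment map and let $\xi=[\omega_{FS}+uH]$ be the equivariant
symplectic class. By the Leray--Hirsch theorem, the real equivariant cohomology
is $\R[\xi,u]/(p)$, where $p$ is homogeneous of degree $n+1$ and monic in $\xi$.
By the localization theorem \cite{AB}, setting $u=1$ gives the cohomology of
the fixed locus. On each fixed component, $\xi$ is the value of $H$ plus a
nilpotent class. Hence $p=\prod_{i=0}^n(\xi-a_iu)$ with all $a_i$ real.

It follows that the equivariant integral of $\xi^{n+j}$ is
$h_j(a_0,\dots,a_n)u^j$, where $h_j$ is the complete symmetric polynomial. That
is,
\[
\int H^j\omega_{FS}^n=\binom{n+j}{n}^{-1}h_j(a_0,\dots,a_n).
\]
These are the moments of $\sum a_i\rho_i$ for the uniform probability measure on
the standard $n$-simplex. So the Duistermaat--Heckman measure is proportional to
a linear projection of this measure. Its density is log-concave by the
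Brunn--Minkowski inequality.
\end{proof}

\section{The hard Lefschetz property of quotients}\label{section:HL}
A closed symplectic manifold $(Y,\omega_Y)$ of dimension $2n$ has the {\sl hard
Lefschetz property} if $[\omega_Y]^j:H^{n-j}(Y,\R)\to H^{n+j}(Y,\R)$ is bijective
for all $0\le j\le n$. For $j=n-2$, this says that the form
$(\xi,\xi')\mapsto\int_Y\xi\,\xi'\,\omega_Y^{n-2}$ on $H^2(Y,\R)$ is
non-degenerate. Up to a positive factor, this form is the Hessian at
$[\omega_Y]$ of the polynomial $\xi\mapsto\int_Ye^{\xi}$.

\begin{thm}\label{thm:HL}
For every sufficiently large integer $s$, there is a semi-free Hamiltonian
circle action on $X_{s,7}$ with two fixed components, and a regular value of its
moment map, at which the quotient $(Y,\omega_Y)$ fails the hard Lefschetz
property. More precisely, $[\omega_Y]^6:H^2(Y,\R)\to H^{14}(Y,\R)$ is not
injective.
\end{thm}
\begin{proof}
Let $d=s_0+1$ and choose $k$ with $8k>d^2$. Theorem~\ref{thm:Str}, with $n=1$
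and $m=0$, identifies $X_{s,7}$ with $\P(E_0\oplus E_1)$, where
$E_0=V_k\otimes L$ and $E_1=G$ has rank six. The action generated by $\rho_1$ is
free outside its fixed components $\P(E_0)$ and $\P(E_1)$.

We have $\mu_0=d$ and $\kappa_0=4k/3$. Since $E_0\oplus E_1$ is topologically
$\sO(s)^8$, we also have
\[
\ch_2(E_1(-s))=-\ch_2(V_k(d-s))=-8k-(s-d)^2<0.
\]
In particular, $\kappa_1=\kappa(E_1(-s))<0$.

The quotient at a level $t\in(0,1)$ is $Y=\P(E_0)\times_B\P(E_1)$. It has real
dimension $16$, and $h,\zeta_0,\zeta_1$ form a basis of $H^2(Y,\R)$. By
Lemma~\ref{lem:Red}, the reduced class is $bh+u\zeta_0+v\zeta_1$ with
\[
u=1-t,\qquad v=t,\qquad b=(1-t)\mu_0+t\mu_1,
\]
and the polynomial \eqref{eqn:Vol} is
$uv^5(b^2/2+\kappa_0u^2+\kappa_1v^2)/5!$.

Put $\sigma=b^2/2$, $a=\kappa_0u^2$ and $c=\kappa_1v^2$. We multiply the rows
and the columns of the Hessian in $(b,u,v)$ by $1,u,v$, and divide the result
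by $uv^5/5!$. We obtain the matrix
\[
\begin{pmatrix}
1&b&5b\\
b&6a&5\sigma+15a+7c\\
5b&5\sigma+15a+7c&20\sigma+20a+42c
\end{pmatrix}.
\]
Its determinant is
\[
\delta(t)=(6a-2\sigma)(20a-30\sigma+42c)-(15a-5\sigma+7c)^2,
\]
which is a polynomial in $t$. It suffices to find a zero of $\delta$ in $(0,1)$.

At $t=0$, we have $c=0$, $\sigma=d^2/2$ and $3a=4k>\sigma$. Hence
\[
\delta(0)=35(\sigma-3a)(\sigma+a)<0.
\]
At $t=1$, we have $a=0$ and $c=\kappa_1<0$. Moreover,
$\sigma+c=\mu_1^2/2+\kappa_1$ is $5!$ times the symplectic volume of $\P(E_1)$
by \eqref{eqn:Vol}. It is positive because $E_1$ is fat. Hence
\[
\delta(1)=7(\sigma+c)(5\sigma-7c)>0.
\]
So $\delta$ changes sign on $(0,1)$, and the theorem follows.
\end{proof}

\begin{cor}
The circle actions of Theorems~\ref{thm:DH} and~\ref{thm:HL} preserve no complex
structure compatible with the symplectic form. In particular, they are not
conjugate by a symplectomorphism to actions by projective linear
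transformations.
\end{cor}
\begin{proof}
An invariant compatible complex structure would force the Duistermaat--Heckman
function to be log-concave \cite{Graham}, and the smooth quotients to be
K\"ahler.
\end{proof}

\begin{remk}
We have not tried to minimize the dimensions $256$ and $7$. The fixed loci of
our actions have positive dimension. Thus our results do not decide whether
log-concavity and the hard Lefschetz property hold for all Hamiltonian circle
actions with isolated fixed points.
\end{remk}

\end{document}
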